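\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\idim}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{Luzin systems and the injective dimension of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of determining the injective dimension of the Banach space $c_0$. The classical lower bound is $2$, and Lambie-Hanson and Schrittesser recently raised it to $3$ under an additional set-theoretic hypothesis. We prove the bound $3$ in ZFC. We also show that the dimension is infinite if $2^{\omega_n}<2^{\omega_{n+1}}$ for all $n$, and so under the generalized continuum hypothesis. In fact, in that case $\Ext^n(c_0(\omega_n),c_0)\neq0$ for every $n\geq1$. Thus no finite upper bound is provable in ZFC. We do not decide whether ZFC alone proves that the dimension is infinite.

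The method is to attach to the consecutive quotients of an injective resolution almost disjoint families whose initial segments can be separated, but which fail to be separated in the large.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def-dim}
A Banach space $I$ is injective if every operator into $I$ from a subspace of a Banach space extends to the whole space. An injective resolution of a Banach space $Y$ is a sequence $(Y_n,I_n)_{n\in\N}$ such that
\begin{enumerate}
\item[(a)] $Y_0=Y$,
\item[(b)] $I_n$ is injective and contains $Y_n$ as a closed subspace, up to isomorphism,
\item[(c)] $Y_{n+1}=I_n/Y_n$.
\end{enumerate}
The injective dimension $\idim(Y)$ is the least $n$ such that $Y_n$ is injective, and is $\infty$ if there is no such $n$.
\end{definition}

\begin{definition}\label{def-ext}
For $n\geq1$, $\Ext^n(X,Y)$ is the space of all operators $X\to Y_n$ modulo those which lift to operators $X\to I_{n-1}$.
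\end{definition}

By standard homological algebra neither notion depends on the resolution (see \cite{CC, CCG}). If $Y_n$ is injective, then it is complemented in $I_n$, and so $Y_{n+1}$ is injective too. For the same reason $\Ext^n(X,Y)\neq0$ implies $\idim(Y)\geq n$. Our goal is the following result.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item $\idim(c_0)\geq3$.
\item If $2^{\omega_n}<2^{\omega_{n+1}}$ for every $n\in\N$, then $\Ext^n(c_0(\omega_n),c_0)\neq0$ for every $n\geq1$. In particular $\idim(c_0)=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{three}. Part (2) follows from Lemma \ref{counting} and Theorem \ref{infinite}.
\end{proof}

Homological dimensions of Banach spaces were considered by Wodzicki \cite{W}; see \cite{ACCGM, CC, CCG} for the background and \cite{LHS} for the problem of computing $\idim(c_0)$. The earlier results which bear on Theorem \ref{main} are these:
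\begin{enumerate}
\item $c_0$ is not injective (Phillips \cite{P}), although operators into $c_0$ extend to separable superspaces (Sobczyk \cite{S}).
\item $\Ext^1(c_0(\omega_1),c_0)\neq0$, as is witnessed by an uncountable almost disjoint family (Johnson and Lindenstrauss \cite{JL}, cf. Whitley \cite{Wh}).
\item $\ell_\infty/c_0$ is not injective, that is, $\idim(c_0)\geq2$ (Amir \cite{A}, cf. Rosenthal \cite{R}).
\item $\idim(c_0)\geq3$ under an additional set-theoretic hypothesis; the continuum hypothesis suffices (Lambie-Hanson and Schrittesser \cite{LHS}).
\end{enumerate}
The last of these is the closest to our work and gives the best earlier bound known to us. It rests on a notion of an almost disjoint family on the space $\beta\N\setminus\N$, so the idea of using almost disjointness one level above $\N$ is due to \cite{LHS}.

Part (1) of Theorem \ref{main} removes the additional hypothesis from (4). It says that $I/(\ell_\infty/c_0)$ is never injective when $I$ is an injective superspace of $\ell_\infty/c_0$. Part (2) determines the dimension under the generalized continuum hypothesis, and also in models with a large continuum. So, if ZFC is consistent, $\infty$ is the only value of $\idim(c_0)$ which it could prove. We have not been able to remove the hypothesis from part (2).

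Both parts are special cases of more general facts. Rosenthal's results \cite{R} imply that a Banach space of density $\lambda$ which contains $c_0(\lambda)$ is not injective. We show in Theorem \ref{two} that such a space has injective dimension at least $2$. The argument for part (2) applies to several other classes of spaces:

\begin{theorem}\label{others}
Assume that $2^{\omega_n}<2^{\omega_{n+1}}$ for every $n\in\N$. Each of the following spaces has infinite injective dimension:
\begin{enumerate}
\item a space with a complemented copy of $c_0$,
\item a space of density less than $2^\omega$ which contains $c_0$,
\item $C(K)$, where $K$ is an infinite compact space with no copy of $\beta\N$,
\item $\ell_\infty/c_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (4) restates Theorem \ref{main} (2). In the other cases, by Theorem \ref{infinite}, it is enough to find a Luzin $\omega$-system $(T,R)$ as in Definition \ref{def-luzin}.

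In (1) and (2) let $T$ be an embedding of $c_0$ and let $R$ be an $\ell_\infty$-valued extension of $T^{-1}$. In (1) choose $R$ with range $c_0$. Then Lemma \ref{counting} applies.

In (3) take disjointly supported functions $f_n\in C(K)$ and points $x_n\in K$ with $\|f_n\|=f_n(x_n)=1$. Put $Ta=\sum_n a(n)f_n$ and $Rf=(f(x_n))_{n\in\N}$. For an infinite $A\subseteq\N$ the restrictions to $A$ of the elements of $R[C(K)]$ form a closed subalgebra of $\ell_\infty(A)$, isometrically isomorphic to $C(\overline{\{x_n:n\in A\}})$. This subalgebra is proper, since $K$ contains no copy of $\beta\N$.
\end{proof}

The plan of the proof has a parallel in the construction of a nonstable $C^*$-algebra by Ghasemi and Koszmider \cite{GK}. They use an almost disjoint family with two opposing features. Its proper initial segments are separated from the rest by an increasing tower, which allows the family to be attached to a series of quotients. It is also a Luzin family \cite{L}: no two disjoint uncountable subfamilies can be separated. This prevents the resulting algebra from splitting.

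We play two analogous features against each other along an injective resolution. The tower allows us to define an operator into the next quotient, and a linear form of inseparability (Definition \ref{def-luzin}) keeps this operator from lifting. The new point is that this configuration reproduces itself: from a family of size $\kappa$ in $Y_n$ we obtain a family of size $\kappa^+$ in $Y_{n+1}$. Unlike in \cite{GK}, the inseparability comes from counting rather than from Luzin's recursion, and this is where cardinal arithmetic enters.

For part (1) we use an almost disjoint family of size $2^\omega$ and a filter whose positive sets index mutually inseparable subfamilies. On the index set we then find a second inseparable configuration, an uncountable version of the gap in $\N\times\N$ between the columns and the graphs of functions. It is exploited by the norm-increasing argument of Amir \cite{A} and Ditor \cite{D}.

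Section 2 provides the separated almost disjoint families (Proposition \ref{separated}). In Section 3 we introduce Luzin systems, pass them from one quotient to the next (Proposition \ref{step}) and deduce that the dimension is infinite. Section 4, which is independent of Sections 2 and 3, contains the proof of the ZFC bound.

Scalars are real, but the proofs work equally well for complex scalars. Operators and functionals are linear and bounded. We write $\dens(Y)$ for the density of $Y$, $1_A$ for the characteristic function of $A$, and $e_\alpha$ for $1_{\{\alpha\}}$. The spaces $\ell_\infty(\Gamma)$ are injective by the Hahn--Banach theorem. A functional $\nu$ on $\ell_\infty(\Gamma)$ is identified with a finitely additive measure on the subsets of $\Gamma$, and $|\nu|$ is its variation.

For an infinite regular cardinal $\kappa$, let $B_\kappa$ be the closure in $\ell_\infty(\kappa)$ of the space of functions whose supports have cardinality less than $\kappa$. Thus $B_\omega=c_0$, and for uncountable $\kappa$ the space $B_\kappa$ consists of the functions with bounded supports. When $\kappa$ is fixed, a set is called small if its cardinality is less than $\kappa$, and $A\subseteq^*A'$ means that $A\setminus A'$ is small.

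\section{Almost disjoint families with separated initial segments}

In this section $\kappa$ is an infinite regular cardinal. Sets as in the next lemma are well known from Todorcevic's theory of the function $\rho$ (see \cite{T}). We include a direct construction.

\begin{lemma}\label{coherent}
There are small sets $F_i(\alpha)\subseteq\alpha$, for $i<\kappa$ and $\alpha<\kappa^+$, such that whenever $\beta<\alpha<\kappa^+$, for all sufficiently large $i<\kappa$ we have
$$\beta\in F_i(\alpha)\quad\text{and}\quad F_i(\alpha)\cap\beta=F_i(\beta).\leqno(*)$$
\end{lemma}
\begin{proof}
We use recursion on $\alpha$. Put $F_i(0)=\emptyset$ and $F_i(\gamma+1)=F_i(\gamma)\cup\{\gamma\}$.

Let $\alpha$ be a limit ordinal and let $(\gamma_\xi)_{\xi<\theta}$ be strictly increasing and cofinal in $\alpha$, where $\theta\leq\kappa$. By the regularity of $\kappa$ there is a strictly increasing sequence $(i_\xi)_{\xi<\theta}$ in $\kappa$ such that $(*)$ holds for the pair $\gamma_\eta<\gamma_\xi$ whenever $\eta<\xi$ and $i\geq i_\xi$. Put
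$$F_i(\alpha)=\bigcup\{F_i(\gamma_\xi): i_\xi\leq i\}.$$
This is a union of fewer than $\kappa$ small sets, so it is small. The choice of the $i_\xi$ gives $F_i(\alpha)\cap\gamma_\xi=F_i(\gamma_\xi)$ for $i\geq i_\xi$. Given $\beta<\alpha$, take $\xi$ with $\beta<\gamma_\xi$. Then $(*)$ for $\beta<\alpha$ follows from $(*)$ for $\beta<\gamma_\xi$.
\end{proof}

The next proposition says that, modulo small sets, one can sum any $\kappa$ members of a suitable almost disjoint family with arbitrary bounded coefficients, and that this can be done linearly. Moreover, $\kappa$ functionals given in advance can be made to vanish on all the sums.

\begin{proposition}\label{separated}
Let $\mathcal N$ be a set of at most $\kappa$ functionals on $\ell_\infty(\kappa)$, each vanishing on $B_\kappa$. Then there are sets $X_\alpha\subseteq\kappa$ of cardinality $\kappa$, for $\alpha<\kappa^+$, with the following property.

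Whenever each $f_\alpha\in\ell_\infty(\kappa)$ is supported in $X_\alpha$ and $\|f_\alpha\|\leq2$, there is an operator $J:B_{\kappa^+}\to\ell_\infty(\kappa)/B_\kappa$ such that for every $a\in B_{\kappa^+}$ and every representative $g$ of $Ja$:
\begin{enumerate}
\item $g1_{X_\alpha}-a(\alpha)f_\alpha\in B_\kappa$ for all $\alpha<\kappa^+$,
\item $\nu(g)=0$ for all $\nu\in\mathcal N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Using a bijection we replace the underlying set $\kappa$ by $\kappa\times\kappa$. Let $h_\alpha(i)<\kappa$ be the order type of the set $F_i(\alpha)$ from Lemma \ref{coherent}, and put
$$D_\alpha=\{(i,j):j<h_\alpha(i)\},\qquad X_\alpha=\{(i,h_\alpha(i)):i<\kappa\}.$$
By regularity, the part of $D_\alpha\cup X_\alpha$ lying over a bounded set of indices $i$ is small. Hence $(*)$ gives
$$X_\alpha\cap D_\alpha=\emptyset,\qquad D_\beta\cup X_\beta\subseteq^*D_\alpha\quad\text{for }\beta<\alpha.$$
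So the tower $(D_\alpha)_{\alpha<\kappa^+}$ separates the initial segments of $(X_\alpha)_{\alpha<\kappa^+}$, as in \cite{GK}.

Each $\nu\in\mathcal N$ vanishes on all small sets, and therefore so does $|\nu|$. Thus $\alpha\mapsto|\nu|(D_\alpha)$ is a nondecreasing real function on $\kappa^+$, and it is eventually constant. As $|\mathcal N|\leq\kappa$, there is $\delta<\kappa^+$ such that
$$|\nu|(D_\alpha\setminus D_\delta)=0\quad\text{for all }\nu\in\mathcal N\text{ and }\alpha\geq\delta.\leqno(**)$$
We show that $(X_\alpha)_{\delta\leq\alpha<\kappa^+}$ is as required. The interval $[\delta,\kappa^+)$ has order type $\kappa^+$, so we may use it as the index set. Accordingly we consider only those $a\in B_{\kappa^+}$ which vanish below $\delta$.

Let $f_\alpha$ be given for $\alpha\geq\delta$, and put $f_\alpha=0$ for $\alpha<\delta$. Suppose that $\alpha>\delta$ and that $a$ is supported in $[\delta,\alpha)$. Define $g_{a,\alpha}$ to be zero outside $D_\alpha$, and for $(i,j)\in D_\alpha$ put
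$$g_{a,\alpha}(i,j)=a(\beta)f_\beta(i,j),\quad\text{where $\beta$ is the $j$-th element of $F_i(\alpha)$}.$$
Here elements are counted from $0$. The function $g_{a,\alpha}$ depends linearly on $a$, and $\|g_{a,\alpha}\|\leq2\|a\|$.

Let $\alpha<\alpha'$. For large $i$ the set $F_i(\alpha)$ is an initial segment of $F_i(\alpha')$, and $a$ vanishes at the remaining elements of $F_i(\alpha')$. So $g_{a,\alpha}$ and $g_{a,\alpha'}$ differ only on a small set. Consequently
$$Ja=g_{a,\alpha}+B_\kappa\quad\text{for all sufficiently large }\alpha$$
defines an operator of norm at most $2$. Conditions (1) and (2) do not depend on the representative, so we verify them for $g_{a,\alpha}$.

Given $\beta\geq\delta$, take $\alpha>\beta$. For large $i$ the ordinal $\beta$ is the $h_\beta(i)$-th element of $F_i(\alpha)$. Hence $g_{a,\alpha}$ agrees with $a(\beta)f_\beta$ on $X_\beta$ outside a small set, which gives (1).

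Finally, for large $i$ the first $h_\delta(i)$ elements of $F_i(\alpha)$ are below $\delta$. So, apart from a small set, $g_{a,\alpha}$ is supported in $D_\alpha\setminus D_\delta$. Now (2) follows from $(**)$.
\end{proof}

\section{Passing a Luzin system to the next quotient}

\begin{definition}\label{def-luzin}
Let $\kappa$ be an infinite regular cardinal. A $\kappa$-system in a Banach space $Y$ is a pair of operators
$$T:B_\kappa\to Y,\qquad R:Y\to\ell_\infty(\kappa)$$
such that $RTb=b$ for all $b\in B_\kappa$. The system is Luzin if there is no $A\subseteq\kappa$ of cardinality $\kappa$ such that $\{v|_A:v\in R[Y]\}$ is dense in $\ell_\infty(A)$.
\end{definition}

To explain the name, think of $Y=\ell_\infty/c_0$. Let $Te_\alpha$ be the classes of the characteristic functions of almost disjoint sets $X_\alpha$, and let the $\alpha$-th coordinate of $R$ be the limit along a free ultrafilter containing $X_\alpha$. A set which separates $\{X_\alpha:\alpha\in A'\}$ from $\{X_\alpha:\alpha\in A\setminus A'\}$ yields an element of $R[Y]$ equal to $1_{A'}$ on $A$. So the Luzin condition forces a failure of separation inside every subfamily of full size.

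\begin{lemma}\label{counting}
A $\kappa$-system $(T,R)$ in $Y$ with $\dens(R[Y])<2^\kappa$ is Luzin. In particular, $c_0$ has a Luzin $\omega$-system.
\end{lemma}
\begin{proof}
If $|A|=\kappa$, then $\ell_\infty(A)$ contains $2^\kappa$ characteristic functions at mutual distance $1$. For $Y=c_0$ let $T$ be the identity and $R$ the inclusion.
\end{proof}

\begin{proposition}\label{step}
Suppose that $Y$ has a Luzin $\kappa$-system and is a closed subspace of an injective space $I$. Let $q:I\to I/Y$ be the quotient map. Then $I/Y$ has a $\kappa^+$-system $(T',R')$ such that:
\begin{enumerate}
\item the range of $R'$ has cardinality at most $2^\kappa$,
\item there is no operator $U:c_0(\kappa^+)\to I$ with $qU=T'|_{c_0(\kappa^+)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(T,R)$ be a Luzin $\kappa$-system in $Y$. By injectivity, $T$ and $R$ extend to operators
$$\widetilde T:\ell_\infty(\kappa)\to I,\qquad S:I\to\ell_\infty(\kappa).$$
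As $\widetilde T[B_\kappa]\subseteq Y$, the first of them induces an operator $\overline T:\ell_\infty(\kappa)/B_\kappa\to I/Y$. The composition $S\widetilde T$ is the identity on $B_\kappa$. Hence the functionals
$$\nu_\xi(g)=(S\widetilde Tg)(\xi)-g(\xi),\qquad\xi<\kappa,$$
vanish on $B_\kappa$. Apply Proposition \ref{separated} to $\mathcal N=\{\nu_\xi:\xi<\kappa\}$ to obtain the sets $(X_\alpha)_{\alpha<\kappa^+}$.

Fix $\alpha<\kappa^+$. By the Luzin property and the Hahn--Banach theorem, some norm one functional on $\ell_\infty(X_\alpha)$ annihilates the restrictions of all elements of $R[Y]$. Composing it with the restriction map, we obtain a norm one functional $\varphi_\alpha$ on $\ell_\infty(\kappa)$ such that
$$\varphi_\alpha[R[Y]]=\{0\},\qquad\varphi_\alpha(g)=\varphi_\alpha(g1_{X_\alpha})\quad\text{for all }g.$$
Since $B_\kappa\subseteq R[Y]$, it vanishes on $B_\kappa$. Choose $f_\alpha$ supported in $X_\alpha$ with $\|f_\alpha\|\leq2$ and $\varphi_\alpha(f_\alpha)=1$.

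Let $J$ be the operator which Proposition \ref{separated} provides for these functions. Define
$$T'=\overline TJ,\qquad R'(qz)=\big(\varphi_\alpha(Sz)\big)_{\alpha<\kappa^+}\quad\text{for }z\in I.$$
The operator $R'$ is well defined because $S[Y]=R[Y]$. Its value at $qz$ is determined by $Sz\in\ell_\infty(\kappa)$, and $|\ell_\infty(\kappa)|=2^\kappa$. This proves (1).

Let $a\in B_{\kappa^+}$ and let $g$ be a representative of $Ja$. Then $T'a=q\widetilde Tg$, and $S\widetilde Tg=g$ by Proposition \ref{separated} (2). So Proposition \ref{separated} (1) gives
$$(R'T'a)(\alpha)=\varphi_\alpha(g)=\varphi_\alpha(g1_{X_\alpha})=a(\alpha)\varphi_\alpha(f_\alpha)=a(\alpha).$$
Thus $(T',R')$ is a $\kappa^+$-system.

Suppose that $U$ is an operator as in (2). For each $\xi<\kappa$ the functional $a\mapsto(SUa)(\xi)$ on $c_0(\kappa^+)$ belongs to $\ell_1(\kappa^+)$, and so it has countable support. There are only $\kappa$ such functionals, so $SUe_\alpha=0$ for some $\alpha<\kappa^+$. But then
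$$1=(R'T'e_\alpha)(\alpha)=(R'qUe_\alpha)(\alpha)=\varphi_\alpha(SUe_\alpha)=0,$$
a contradiction.
\end{proof}

\begin{theorem}\label{infinite}
Suppose that $Y$ has a Luzin $\omega$-system, that $n\in\N$, and that $2^{\omega_k}<2^{\omega_{k+1}}$ for all $k<n$. Then
$$\Ext^{n+1}(c_0(\omega_{n+1}),Y)\neq0,$$
and so $\idim(Y)\geq n+1$.
\end{theorem}
\begin{proof}
Fix an injective resolution $(Y_k,I_k)_{k\in\N}$ of $Y$. We show by induction on $k\leq n$ that $Y_k$ has a Luzin $\omega_k$-system. For $k=0$ this is the hypothesis.

If it holds for some $k<n$, then Proposition \ref{step} gives an $\omega_{k+1}$-system $(T',R')$ in $Y_{k+1}$ with
$$|R'[Y_{k+1}]|\leq2^{\omega_k}<2^{\omega_{k+1}}.$$
This system is Luzin by Lemma \ref{counting}.

Finally, Proposition \ref{step} (2) applied to $Y_n\subseteq I_n$ gives an operator $c_0(\omega_{n+1})\to Y_{n+1}$ which does not lift to $I_n$.
\end{proof}

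\section{The noninjectivity of the second quotient}

No additional set-theoretic hypothesis is used in this section. For an infinite cardinal $\lambda$ let $\lambda^*$ be the compact space of free ultrafilters on $\lambda$. For $A\subseteq\lambda$ let $A^*$ be the clopen set of those which contain $A$. For $g\in\ell_\infty(\lambda)$ define $g^*\in C(\lambda^*)$ by $g^*(x)=\lim_xg$. The map $g\mapsto g^*$ identifies $\ell_\infty(\lambda)/c_0(\lambda)$ with $C(\lambda^*)$.

\begin{definition}\label{def-gap}
Let $L$ be a closed subset of a compact space $K$. A point $x\in L$ is a gap point of $(K,L)$ if there are disjoint open sets $O_1,O_2\subseteq K$ such that
$$x\in\overline{O_1\cap L}\cap\overline{O_2\cap L}.$$
\end{definition}

It is essential here that $O_1$ and $O_2$ are disjoint in $K$, and not only in $L$.

\begin{lemma}\label{gaps}
Let $\lambda$ be an infinite cardinal and let $V\subseteq\ell_\infty(\lambda)$ be a subspace with $\dens(V)\leq\lambda$. Then there is a nonempty closed set $L\subseteq\lambda^*$ such that:
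\begin{enumerate}
\item $v^*$ is constant on $L$ for every $v\in V$,
\item the gap points of $(\lambda^*,L)$ are dense in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a family $(E_\gamma)_{\gamma<\lambda}$ of subsets of $\lambda$ with the finite intersection property such that each point belongs to $E_\gamma$ for only finitely many $\gamma$. To see this, identify $\lambda$ with the set of its finite subsets and put $E_\gamma=\{s:\gamma\in s\}$. Let $u$ be an ultrafilter containing all the $E_\gamma$, and let $V_0$ be a dense subset of $V$ of cardinality at most $\lambda$.

Let $\F\subseteq u$ be the filter generated by the sets $E_\gamma$ and the sets
$$\{\xi<\lambda:|v(\xi)-\lim\nolimits_uv|<1/m\},\qquad v\in V_0,\ m\geq1.$$
It has a base $(Z_i)_{i<\lambda}$. Let $L$ be the set of all ultrafilters extending $\F$. They are free, since $\bigcap_\gamma E_\gamma=\emptyset$. So $L$ is a nonempty closed subset of $\lambda^*$. For $v\in V_0$, and hence for all $v\in V$, the function $v^*$ is constantly equal to $\lim_uv$ on $L$. This proves (1).

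Call $A\subseteq\lambda$ positive if it meets every $Z_i$, or equivalently if $A^*\cap L\neq\emptyset$. A positive set meets every $E_\gamma$, so it has cardinality $\lambda$. If $A$ is positive, then so is each $A\cap Z_i\cap Z_j$.

To prove (2), we fix a positive set $A$ and find a gap point in $A^*$. By a recursion of length $\lambda$ choose pairwise distinct points
$$a_{i,j}\in A\cap Z_i\cap Z_j,\qquad i,j<\lambda.$$
The sets $A_i=\{a_{i,j}:j<\lambda\}$ are pairwise disjoint and positive, and $A_i\subseteq A\cap Z_i$. Call $H\subseteq\bigcup_iA_i$ a selector if it meets each $A_i$ in exactly one point. Every selector meets every $Z_i$, so it is positive. Put
$$O_1=\bigcup_{i<\lambda}A_i^*,\qquad O_2=\bigcup\{H^*:H\text{ is a selector}\}.$$
These are open subsets of $A^*$. They are disjoint, because each $A_i\cap H$ is finite.

Suppose that the closures of $O_1\cap L$ and $O_2\cap L$ are disjoint. By compactness there is $C\subseteq\lambda$ with
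$$O_1\cap L\subseteq C^*\quad\text{and}\quad O_2\cap L\cap C^*=\emptyset.$$
For each $i$ we have $\emptyset\neq A_i^*\cap L\subseteq C^*$, and so $A_i\cap C\neq\emptyset$. Hence there is a selector $H\subseteq C$. Then $H^*\cap L$ is a nonempty subset of $O_2\cap L\cap C^*$, a contradiction. So the two closures have a common point, and it is a gap point in $A^*$.
\end{proof}

The next lemma is a relative version of the argument of Amir \cite{A} and Ditor \cite{D}. In it, $\ell_\infty(K)$ is the space of all bounded functions on the set $K$.

\begin{lemma}\label{no-extension}
Let $L$ be a nonempty closed subset of a zero-dimensional compact space $K$. Suppose that the gap points of $(K,L)$ are dense in $L$. Then there is no operator $P:\ell_\infty(K)\to C(L)$ such that $Pf=f|_L$ for all $f\in C(K)$.
\end{lemma}
\begin{proof}
Suppose that $P$ is such an operator. For $y\in L$ and $W\subseteq K$ put $\mu_y(W)=(P1_W)(y)$. Each $\mu_y$ is a finitely additive measure with $|\mu_y|(K)\leq\|P\|$. For fixed $W$ the function $y\mapsto\mu_y(W)$ is continuous. So $y\mapsto|\mu_y|(W)$, being a supremum of continuous functions, is lower semicontinuous. Put
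$$M=\sup\{|\mu_y|(K\setminus U):U\subseteq K\text{ is clopen},\ y\in U\cap L\}\leq\|P\|.$$
Choose a clopen set $U$ for which
$$G=\{y\in U\cap L:|\mu_y|(K\setminus U)>M-1/4\}$$
is nonempty. The set $G$ is open in $L$, so it contains a gap point $x$. Let $O_1,O_2$ be as in Definition \ref{def-gap}.

Put $W_1=U\setminus O_1$ and $W_2=U\cap O_1$. Then $W_k\cap O_k=\emptyset$ for $k=1,2$. Since $1_U$ is continuous,
$$\mu_x(W_1)+\mu_x(W_2)=\mu_x(U)=1.$$
Hence $|\mu_x(W_k)|\geq1/2$ for some $k$. As $x\in\overline{O_k\cap L}$, there is $y\in G\cap O_k$ with $|\mu_y(W_k)|>1/4$.

Take a clopen set $U'$ with $y\in U'\subseteq U\cap O_k$. The sets $K\setminus U$ and $W_k$ are disjoint subsets of $K\setminus U'$. Therefore
$$|\mu_y|(K\setminus U')\geq|\mu_y|(K\setminus U)+|\mu_y(W_k)|>M,$$
contrary to the definition of $M$.
\end{proof}

\begin{theorem}\label{two}
Let $\lambda$ be an infinite cardinal. Suppose that $Y$ is a Banach space of density $\lambda$ which contains an isomorphic copy of $c_0(\lambda)$. If $Y$ is a closed subspace of an injective space $I$, then $I/Y$ is not injective. In other words, $\idim(Y)\geq2$.
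\end{theorem}
\begin{proof}
Let $T:c_0(\lambda)\to Y$ be an isomorphic embedding and let $q:I\to I/Y$ be the quotient map. Extend $T$ to an operator $\widetilde T:\ell_\infty(\lambda)\to I$, and extend $T^{-1}$ to an operator $S:I\to\ell_\infty(\lambda)$. Both $q\widetilde T$ and $g\mapsto S\widetilde Tg-g$ vanish on $c_0(\lambda)$. So there are operators
$$\overline T:C(\lambda^*)\to I/Y,\qquad\Delta:C(\lambda^*)\to\ell_\infty(\lambda)$$
such that $\overline Tg^*=q\widetilde Tg$ and $\Delta g^*=S\widetilde Tg-g$ for all $g\in\ell_\infty(\lambda)$.

Apply Lemma \ref{gaps} to $V=S[Y]$ to obtain $L\subseteq\lambda^*$, and fix $x_0\in L$. Define $\rho:\ell_\infty(\lambda)\to C(L)$ by
$$\rho g=g^*|_L-g^*(x_0)1_L.$$
By Lemma \ref{gaps} (1), $\rho S$ vanishes on $Y$. Hence $\rho S=\overline Sq$ for some operator $\overline S:I/Y\to C(L)$. For $g\in\ell_\infty(\lambda)$ we have
$$\overline S\,\overline Tg^*=\rho S\widetilde Tg=\rho g+\rho\Delta g^*.$$
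Thus every $f\in C(\lambda^*)$ satisfies
$$f|_L=\overline S\,\overline Tf-\rho\Delta f+f(x_0)1_L.$$

Suppose that $I/Y$ is injective. Then $\overline T$ extends to an operator $T_1:\ell_\infty(\lambda^*)\to I/Y$. As $\ell_\infty(\lambda)$ is injective, $\Delta$ extends to an operator $\Delta_1:\ell_\infty(\lambda^*)\to\ell_\infty(\lambda)$. The formula
$$Pf=\overline ST_1f-\rho\Delta_1f+f(x_0)1_L$$
now defines an operator $P:\ell_\infty(\lambda^*)\to C(L)$ with $Pf=f|_L$ for all $f\in C(\lambda^*)$. By Lemma \ref{gaps} (2), this contradicts Lemma \ref{no-extension}.
\end{proof}

\begin{theorem}\label{three}
$\idim(c_0)\geq3$.
\end{theorem}
\begin{proof}
Take an injective resolution of $c_0$ with $I_0=\ell_\infty$, so that $Y_1=\ell_\infty/c_0$. Fix an almost disjoint family of $2^\omega$ infinite subsets of $\N$. The classes of their characteristic functions span an isometric copy of $c_0(2^\omega)$ in $Y_1$. Since $Y_1$ has cardinality $2^\omega$, its density is $2^\omega$. By Theorem \ref{two}, the space $Y_2=I_1/Y_1$ is not injective.
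\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Amir, \emph{Projections onto continuous function spaces}, Proc. Amer. Math. Soc. 15 (1964), 396--402.

\bibitem{ACCGM} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez, Y. Moreno, \emph{Separably injective Banach spaces}, Lecture Notes in Math. 2132, Springer, 2016.

\bibitem{CC} F. Cabello S\'anchez, J. M. F. Castillo, \emph{Homological methods in Banach space theory}, Cambridge University Press, 2023.

\bibitem{CCG} F. Cabello S\'anchez, J. M. F. Castillo, R. Garc\'ia, \emph{Homological dimensions of Banach spaces}, Sb. Math. 212 (2021), 531--550.

\bibitem{D} S. Z. Ditor, \emph{Averaging operators in $C(S)$ and lower semicontinuous sections of continuous maps}, Trans. Amer. Math. Soc. 175 (1973), 195--208.

\bibitem{GK} S. Ghasemi, P. Koszmider, \emph{A non-stable $C^*$-algebra with an elementary essential composition series}, Proc. Amer. Math. Soc. 148 (2020), 2201--2215.

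\bibitem{JL} W. B. Johnson, J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. 17 (1974), 219--230.

\bibitem{LHS} C. Lambie-Hanson, D. Schrittesser, \emph{Generalized almost disjoint families and injective Banach spaces}, arXiv:2606.02040, 2026.

\bibitem{L} N. N. Luzin, \emph{On subsets of the series of natural numbers}, Izv. Akad. Nauk SSSR Ser. Mat. 11 (1947), 403--410.

\bibitem{P} R. S. Phillips, \emph{On linear transformations}, Trans. Amer. Math. Soc. 48 (1940), 516--541.

\bibitem{R} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{S} A. Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. 47 (1941), 938--947.

\bibitem{T} S. Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Math. 263, Birkh\"auser, 2007.

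\bibitem{Wh} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly 73 (1966), 285--286.

\bibitem{W} M. Wodzicki, \emph{Homological dimensions of Banach spaces}, in: Linear and complex analysis problem book 3, Part I, Lecture Notes in Math. 1573, Springer, 1994.

\end{thebibliography}

\end{document}
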